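\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\Dh}{D^{\frac{1}{2}}}
\newcommand{\Rot}{\mathcal{U}}
\newcommand{\Boo}{\mathcal{B}}
\newcommand{\Lor}{\mathcal{L}}
\newcommand{\Mink}{\mathcal{M}_q}
\newcommand{\Poin}{\mathcal{P}_q}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Cop}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Ket}[1]{\lvert #1\rangle}
\newcommand{\red}[1]{\langle #1\rangle}

\title{\bfseries Spin Representations of the\\
  $q$-Poincar\'e Algebra by Recoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

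\begin{document}
\maketitle

\begin{abstract}
The massive representations of the $q$-deformed Poincar\'e algebra with
spin $s$ are constructed on the space $\bigoplus_n D^n\otimes D^s\otimes
D^n$, where a boost absorbs a spinor into the last factor and emits it
from the first. The defining relations, irreducibility, and uniqueness
are proved before any matrix element is computed. The
$q$-Pauli-Lubanski vector and the spin Casimir are read off the same
space. In the angular momentum basis the Lorentz generators are given by
a product of three $q$-Racah coefficients, each containing a spin
$\half$. This replaces the recursion relations and the computer algebra
of Blohmann's derivation, determines all signs, and corrects a power of
$q$ in his final formulas.
\end{abstract}

\section*{Introduction}

\paragraph{Motivation}
A free massive particle is characterized by its mass and its spin
\cite{Wigner}. It is natural to ask whether this remains true when the
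symmetry of spacetime is the $q$-Poincar\'e algebra \cite{OSWZ,Majid}.
The first representations to be found had spin zero \cite{PSW,CW}.
Arbitrary spin was reached in Blohmann's thesis \cite{Thesis}, whose main
result is a family of irreducible representations labeled by mass and
spin, with explicit matrix elements in an angular momentum basis. The
spin is measured by the square of a $q$-Pauli-Lubanski vector, for which
a shorter construction from the universal $R$-matrices of the $q$-Lorentz
algebra was given in \cite{Spin}.

\paragraph{Aims}
In \cite[Sec.~4.1]{Thesis} the matrix elements are the unknowns. The
commutation relations are turned into determinant conditions for the
allowed transitions, into auxiliary functions of the angular momentum
which are evaluated by computer algebra, and into recursion relations in
two further quantum numbers. An induced representation is described as
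well \cite[Sec.~4.2]{Thesis}, but it is neither shown to be irreducible
nor related to the angular momentum basis. We know of no other derivation
for non-zero spin.

Our aim is to obtain the whole result without solving any equation. We
write down the representation in one formula, Eq.~\eqref{eq:C}, and
derive everything else from it.

\paragraph{Results}
The main statement is Theorem~\ref{th:main}. It is proved in three steps:
\begin{itemize}
\item For every mass and spin an irreducible $*$-representation is
  constructed, and it is shown that there are no other irreducible
  representations with rest states (Sec.~\ref{sec:reps}).
\item The $q$-Pauli-Lubanski vector is identified as the difference of
  two actions of the rotations. Its properties follow, as identities in
  the algebra, and so does the value of the spin Casimir
  (Sec.~\ref{sec:PL}).
\item All matrix elements are computed from a single $2\times2$
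  recoupling matrix (Sec.~\ref{sec:matrix}).
\end{itemize}
One exponent in our formulas differs from \cite{Thesis}. We show in
Sec.~\ref{sec:compare} that the exponent printed there contradicts a
defining relation, so the correction is necessary.

From \cite{Thesis} we take the definitions but none of the results. Apart
from the definitions, we rely only on the standard representation theory
of $\mathcal{U}_q(\mathrm{su}_2)$, collected in Appendix~\ref{sec:app}.

Several of the ideas are not ours. That momenta on the mass shell can be
realized by angular momentum operators, and that an irreducible
representation of rotations and translations is then a tensor product, was
observed in \cite[Sec.~3.2]{Thesis}; for such decouplings in general see
\cite{Fiore}. For $s=0$ our boost operator is, up to conventions, the
regular half-braiding of Neshveyev and Yamashita \cite{NY}, and inserting
$D^s$ is the familiar induction to the Drinfeld center. The description of
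$SU_q(2)$ by a unitary matrix which fixes the singlet is due to Woronowicz
\cite{Woronowicz}. The descent to rest states is modeled on the structure
theorem for Hopf modules \cite{Sweedler}. For the principal series of the
$q$-Lorentz group, $6j$-symbols were used by Buffenoir and Roche
\cite{BR}. What we add is the observation that the half-braiding carries
the momenta too, and the proofs that follow from it.

\paragraph{Outlook}
The little algebras and the wave equations, which form the remaining parts
of \cite{Thesis}, are not reconsidered here, and we do not construct
massless representations.

\paragraph{Notation}
We fix a real $q>1$ and set
\[
  \lambda := q-q^{-1}\,,\qquad [x] := \frac{q^x-q^{-x}}{\lambda}\,,\qquad
  \xi(j) := \frac{q^{2j+1}+q^{-2j-1}}{[2]}\,.
\]
Coproduct, counit, and antipode are written $\Delta(x)=x_{(1)}\otimes
x_{(2)}$, $\varepsilon$, and $S$. The indices $\sigma,\tau$ take the
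values $-,+$, in this order, $A,B$ the values $-,3,+$, and $\mu,\nu$ the
values $0,-,+,3$. Repeated indices are summed. The magnetic quantum number
is called $r$, since $m$ is the mass.

\section{The $q$-Poincar\'e Algebra}

\subsection{Rotations and Boosts}

The algebra of rotations $\Rot=\mathcal{U}_q(\mathrm{su}_2)$ has
generators $E$, $F$, $K^{\pm1}$ with
\begin{gather*}
  KE=q^2EK\,,\quad KF=q^{-2}FK\,,\quad [E,F]=\lambda^{-1}(K-K^{-1})\,,
  \quad E^*=FK\,,\quad K^*=K\,,\\
  \Delta(E)=E\otimes K+1\otimes E\,,\quad
  \Delta(F)=F\otimes1+K^{-1}\otimes F\,,\quad \Delta(K)=K\otimes K\,.
\end{gather*}
Its spin-$j$ representation $D^j$ is recalled in Eq.~\eqref{eq:Dj}. We
denote the basis of $\Dh$ by $e_-,e_+$ and the $2\times2$-matrix of
$l\in\Rot$ by $\rho(l)$. The central element
\[
  W=[2]^{-1}(q^{-1}K+qK^{-1}+\lambda^2EF)=S(W)
\]
has the value $\xi(j)$ on $D^j$. Under the adjoint action the angular
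momentum
\[
  J_-=q[2]^{-\half}KF\,,\qquad J_3=\lambda^{-1}(K-W)\,,\qquad
  J_+=-[2]^{-\half}E
\]
transforms like the basis of $D^1$. The scalar product of 3-vectors is
$\vec X\cdot\vec Y=X_3Y_3-q^{-1}X_-Y_+-qX_+Y_-$.

The algebra of boosts $\Boo=SU_q(2)^{\mathrm{op}}$ is generated by the
entries of a matrix $B$, subject to
\begin{equation}
\label{eq:BB}
  B\tilde B=1=\tilde BB\,,\quad B^\dagger=\tilde B\,,\qquad
  B=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad
  \tilde B=\begin{pmatrix}d&-qb\\-q^{-1}c&a\end{pmatrix}.
\end{equation}
Written out, the relations are $ba=qab$, $ca=qac$, $db=qbd$, $dc=qcd$,
$bc=cb$, and $da-qbc=ad-q^{-1}bc=1$. The coproduct is the matrix
coproduct, so $S(B)=B^{-1}$. The $q$-Lorentz algebra $\Lor$ is the quantum
double \cite{PW}, that is, the vector space $\Boo\otimes\Rot$ with the
cross relations
\begin{equation}
\label{eq:BL}
  B\,l_{(1)}\rho(l_{(2)})=\rho(l_{(1)})\,l_{(2)}\,B\,,\qquad l\in\Rot\,.
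\end{equation}
Here and below, products are products of $2\times2$-matrices with entries
in the algebra.

\subsection{Momenta}

The momentum algebra $\Mink$ has generators $P_\mu$. With $\pi:=P_0-P_3$
its relations state that $P_0$ is central and
\begin{equation}
\label{eq:PP}
  \pi P_\pm=q^{\pm2}P_\pm\pi\,,\qquad [P_-,P_+]=-\lambda P_3\pi\,.
\end{equation}
The generators $P_0$, $P_3$ are self-adjoint and $P_+^*=-qP_-$. The mass
Casimir is $P^2=\eta^{\mu\nu}P_\mu P_\nu=P_0^2-\vec P\cdot\vec P$, where
$\eta$ is the Lorentz invariant metric.

Consider the elements $p_0:=W$ and $p_A:=-\lambda J_A$ of $\Rot$, for
which $p_0-p_3=K$. They have the same adjoints as the $P_\mu$, and
\[
  p_-p_+=-qK\bigl(W-[2]^{-1}(qK+q^{-1}K^{-1})\bigr),\quad
  p_+p_-=-q^{-1}K\bigl(W-[2]^{-1}(q^{-1}K+qK^{-1})\bigr).
\]
Hence they satisfy Eq.~\eqref{eq:PP} and $p^2=1$. Their span $\mm$ has the
basis $W$, $K$, $E$, $KF$. Since
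\begin{equation}
\label{eq:DeltaW}
\begin{aligned}
  \Delta(KF)&=KF\otimes K+1\otimes KF\,,\\
  \Delta(W)&=(W-K^{-1})\otimes K+K^{-1}\otimes W
    +\lambda^2[2]^{-1}(EK^{-1}\otimes KF+F\otimes E)\,,
\end{aligned}
\end{equation}
we have $\Delta(\mm)\subset\Rot\otimes\mm$. The 4-vector representation of
$\Lor$ is the space $\mm$ with the action
\begin{equation}
\label{eq:action}
  l\tr x=l_{(1)}xS(l_{(2)})\,,\qquad B\tr x=\rho(x_{(1)})\,x_{(2)}\,.
\end{equation}
In the basis $p_\mu$ this becomes Eq.~\eqref{eq:table}, which is the table
of \cite[Sec.~A.2.2]{Thesis}. Let $P:\mm\to\Mink$ be the linear map with
$P(p_\mu)=P_\mu$.

\begin{Definition}
The $q$-Poincar\'e algebra $\Poin$ is the semidirect product of $\Mink$
and $\Lor$. Its cross relations $gP(x)=P(g_{(1)}\tr x)g_{(2)}$ read on the
generators
\begin{equation}
\label{eq:cross}
  l\,P(x)=P(l_{(1)}\tr x)\,l_{(2)}\,,\qquad
  B\,P(x)=\rho(x_{(1)})P(x_{(2)})\,B\,.
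\end{equation}
\end{Definition}

By the antipode axiom, the boost formulas can be inverted:
\begin{equation}
\label{eq:inverse}
  S^{-1}(B)\tr x=\rho(Sx_{(1)})\,x_{(2)}\,,\qquad
  P(x)\,B=\rho(Sx_{(1)})\,B\,P(x_{(2)})\,.
\end{equation}
As in \cite{Thesis}, we only consider representations which decompose
under rotations into a direct sum of $D^j$'s. In particular, the operators
$K^{\pm\half}$ exist.

\section{Massive Spin Representations}
\label{sec:reps}

\subsection{Absorbing and Emitting a Spinor}

Fix a real $m\neq0$ and a spin $s\in\half\mathbb{N}_0$. Our space of states
is the algebraic orthogonal sum
\[
  \Hil_{m,s}:=\bigoplus_{n\in\half\mathbb{N}_0}\Hil^n\,,\qquad
  \Hil^n:=D^n\otimes D^s\otimes D^n\,.
\]
Rotations act on all three factors, momenta on the first one only,
\[
  l\mapsto l_{(1)}\otimes l_{(2)}\otimes l_{(3)}\,,\qquad
  P(x)\mapsto m\,x\otimes1\otimes1\,.
\]
These are $*$-representations of $\Rot$ and $\Mink$, with $P^2=m^2$. The
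first relation in \eqref{eq:cross} holds because $l_{(1)}x\otimes
l_{(2)}=(l_{(1)}\tr x)l_{(2)}\otimes l_{(3)}$.

It remains to define the boosts. Let $\iota^{j_1j_2}_j:D^j\to
D^{j_1}\otimes D^{j_2}$ be the Clebsch-Gordan isometries. If we couple a
spinor to the last factor of $\Hil_{m,s}$, or to the first factor, we
arrive at one and the same space:
\[
  \Hil_{m,s}\otimes\Dh\;\cong\bigoplus_{|n-n'|=\half}
  D^n\otimes D^s\otimes D^{n'}\;\cong\;\Dh\otimes\Hil_{m,s}\,.
\]
Up to a convenient sign, the composite is the unitary map
\begin{equation}
\label{eq:C}
  \Cop:=-\sum_{|n-n'|=\half}\iota^{\half n'}_{n}\otimes1\otimes
  \bigl(\iota^{n\half}_{n'}\bigr)^\dagger\,,\qquad
  \Cop(\psi\otimes e_\tau)=:e_\sigma\otimes B^\sigma{}_\tau\psi\,.
\end{equation}
The second equation defines the operators $a,b,c,d$.

Since the isometries are intertwiners, we have for all $x,y,z\in\Rot$
\begin{equation}
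\label{eq:key}
  B\,(x\otimes y\otimes z_{(1)})\,\rho(z_{(2)})
  =\rho(x_{(1)})\,(x_{(2)}\otimes y\otimes z)\,B\,.
\end{equation}
For $y=z=1$ this is the second relation in \eqref{eq:cross}. With
$l_{(1)}\otimes l_{(2)}\otimes l_{(3)}$ in place of $x\otimes y\otimes z$
it is Eq.~\eqref{eq:BL}.

To check Eq.~\eqref{eq:BB} we pass the singlet
$\zeta=[2]^{-\half}(q^{\half}e_+\otimes e_--q^{-\half}e_-\otimes e_+)$
through a state $\psi=\phi\otimes\chi\otimes\omega\in\Hil^n$. In terms of
the Racah coefficients \eqref{eq:Racah},
\[
  \omega\otimes\zeta=\sum_{n'}\Phi^{n\half\half}_n(n',0)\,
  \bigl(\iota^{n\half}_{n'}\otimes1\bigr)\iota^{n'\half}_n\omega\,.
\]
Applying $\Cop$ twice removes these two isometries from $\omega$ and
applies their mirror images to $\phi$. The result is
\[
  \sum_{n'}\Phi^{n\half\half}_n(n',0)\,
  \bigl(1\otimes\iota^{\half n}_{n'}\bigr)\iota^{\half n'}_n\phi
  \otimes\chi\otimes\omega=\zeta\otimes\phi\otimes\chi\otimes\omega\,,
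\]
because $\Phi^{n\half\half}_n(n',0)=\Phi^{\half\half n}_n(0,n')$ by
Eq.~\eqref{eq:mirror}. Thus
$(1\otimes\Cop)(\Cop\otimes1)(\psi\otimes\zeta)=\zeta\otimes\psi$. The four
components of this equation are
\[
  ba=qab\,,\qquad dc=qcd\,,\qquad da-qcb=1\,,\qquad ad-q^{-1}bc=1\,,
\]
that is, $B\tilde B=1$. As $B$ is unitary, it follows that $\tilde
B=B^{-1}=B^\dagger$, which is Eq.~\eqref{eq:BB}. We have verified all
relations:

\begin{Proposition}
\label{th:exist}
$\Hil_{m,s}$ is a $*$-representation of $\Poin$ with $P^2=m^2$.
\end{Proposition}

\subsection{Rest States and Irreducibility}

Let $\Hil$ be any representation. By a \emph{momentum multiplet} we mean a
subspace which can be identified with some $D^n$ in such a way that $P(x)$
acts as $mx$. It is irreducible under the momenta, since $K$, $E$, $KF$
act irreducibly on $D^n$. For $n=0$ it is spanned by a \emph{rest state},
$P(x)\psi=m\varepsilon(x)\psi$, with momentum $(m,0,0,0)$.

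\paragraph{Descent}
Suppose that $\Hil$ contains a momentum multiplet $D^n$ with $n>0$. By
Eq.~\eqref{eq:cross},
\[
  B^{-1}\,\rho(x_{(1)})P(x_{(2)})=P(x)\,B^{-1}\,.
\]
So the injective map $B^{-1}$ carries the summand $D^{n-\half}$ of
$\Dh\otimes D^n$ onto a momentum multiplet in
$\Dh\otimes\Hil=\Hil\oplus\Hil$. One of its two projections to $\Hil$ is
non-zero, and is therefore a momentum multiplet $D^{n-\half}$. Repeating
this, we see that \emph{a representation which contains a momentum
multiplet contains a rest state}.

\paragraph{Ascent}
In $\Hil_{m,s}$ the energy is $m\xi(n)$, so the rest states form the
subspace $\Hil^0=D^s$. Let $n'=n+\half$. The spinor components of the
vectors $\iota^{\half n'}_n\phi$ span a non-zero subrepresentation of
$D^{n'}$, hence all of it. The same holds for the vectors
$(\iota^{n\half}_{n'})^\dagger(\omega\otimes e_\tau)$. By Eq.~\eqref{eq:C},
the space $\Hil^{n'}$ is therefore spanned by the vectors
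$B^\sigma{}_\tau\psi$, $\psi\in\Hil^n$, modulo $\Hil^{n-\half}$. By
induction, the boosts of degree at most $N$ map $\Hil^0$ onto
$\bigoplus_{2n\le N}\Hil^n$.

These boosts are spanned by the monomials $a^ib^jc^k$ and $d^ib^jc^k$ of
degree at most $N$. There are $(2n+1)^2$ such monomials of degree $2n$,
while $\dim\Hil^n=(2n+1)^2\dim D^s$. Comparing dimensions, we find that
\begin{equation}
\label{eq:free}
  \Boo\otimes\Hil^0\longrightarrow\Hil_{m,s}\,,\qquad
  h\otimes\psi\longmapsto h\psi\,,\qquad\text{is bijective.}
\end{equation}

\paragraph{Irreducibility and Uniqueness}
Under the momenta, $\Hil_{m,s}$ is a direct sum of multiplets. Hence every
non-zero subrepresentation contains a multiplet, and by descent a rest
state. By rotating it we get all of $\Hil^0$, and by boosting all of
$\Hil_{m,s}$.

Let $\mathcal{I}$ be the representation induced from the space $D^s$ of
rest states, on which rotations and momenta act. It is spanned by
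$\Boo\otimes D^s$ and maps onto $\Hil_{m,s}$, so \eqref{eq:free} shows that
$\mathcal{I}\cong\Hil_{m,s}$. Now let $\Hil$ be irreducible and contain a
momentum multiplet. Its rest states form a non-zero space, which is
invariant under rotations because $\varepsilon(l\tr
x)=\varepsilon(l)\varepsilon(x)$. This space contains some $D^s$. We obtain
a non-zero map $\mathcal{I}\to\Hil$, which must be an isomorphism. The rest
states determine $s$.

Finally, consider any scalar product for which $\Hil_{m,s}$ is a
$*$-representation. The eigenspaces $\Hil^n$ of $P_0$ are orthogonal, and
on $\Hil^0$ the product is unique up to a factor by Schur's lemma. Since
$(h\psi,\phi)=(\psi,h^*\phi)$, its restriction to $\Hil^0$ determines it.
Altogether we have

\begin{Proposition}
\label{th:unique}
$\Hil_{m,s}$ is irreducible. Every irreducible representation which
contains a momentum multiplet of mass $m$, for example a rest state, is
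isomorphic to $\Hil_{m,s}$ for exactly one $s$. For a $*$-representation
the isomorphism can be chosen unitary.
\end{Proposition}

\section{The $q$-Pauli-Lubanski Vector and the Spin Casimir}
\label{sec:PL}

\subsection{Two Right 4-Vectors}

Write $z\tl g:=S(g_{(1)})zg_{(2)}$ for the right adjoint action of
$g\in\Lor$. A \emph{right 4-vector} is a linear map $X$ on $\mm$, with
components $X_{\tilde\mu}=X(p_\mu)$, such that $X(x)\tl g=X(S^{-1}g\tr x)$.
By Eq.~\eqref{eq:inverse}, this means on the generators
\begin{equation}
\label{eq:right}
  X(x)\tl l=X\bigl(S^{-1}(l_{(2)})\,x\,l_{(1)}\bigr)\,,\qquad
  B^{-1}X(x)B=\rho(Sx_{(1)})X(x_{(2)})\,.
\end{equation}
From Eq.~\eqref{eq:DeltaW} we get
\begin{equation}
\label{eq:boostW}
  S^{-1}(B)\tr p_0=\rho(SW_{(1)})W_{(2)}=\xi(\thalf)\,p_0+\lambda
  \begin{pmatrix}
    -q[2]^{-1}p_3 & -q^{-\frac32}[2]^{-\half}p_+\\
    q^{\frac32}[2]^{-\half}p_- & q^{-1}[2]^{-1}p_3
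  \end{pmatrix}.
\end{equation}
So $p_\mu=S^{-1}g_\mu\tr p_0$ for
\[
  g_0=1\,,\quad g_-=q^{-\frac32}\lambda^{-1}[2]^{\half}c\,,\quad
  g_+=-q^{\frac32}\lambda^{-1}[2]^{\half}b\,,\quad
  g_3=\lambda^{-1}(d-a)\,,
\]
and a right 4-vector is determined by its zero component.

On $\Hil_{m,s}$ there are two more actions of $\Rot$ at our disposal,
\[
  \Theta_1(y):=1\otimes y_{(1)}\otimes y_{(2)}\,,\qquad
  \Theta_2(y):=1\otimes1\otimes y\,.
\]
Both act on a final segment of the tensor product. Therefore $\Theta_i(y)\tl
l=\Theta_i(S(l_{(1)})yl_{(2)})$, and Eq.~\eqref{eq:key} gives
$B^{-1}\Theta_i(y)B=\Theta_i(y_{(1)})\rho(y_{(2)})$. For $y=Sx$ these are
the conditions \eqref{eq:right}. Hence $\Theta_1\circ S$ and $\Theta_2\circ
S$ are right 4-vectors of operators. They come from elements of $\Poin$,
namely from
\begin{equation}
\label{eq:ZY}
  Z(x):=S(x_{(1)})P(x_{(2)})\,,\qquad Y_{\tilde\mu}:=P_0\tl g_\mu\,.
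\end{equation}
Indeed, $Z(x)$ acts as
$m\,(S(x_{(2)})x_{(3)}\otimes1\otimes1)\,\Theta_1(Sx_{(1)})=m\Theta_1(Sx)$.
As the first and the last factor have the same spin, $P_0$ acts as
$m\Theta_2(SW)$, and so $Y(x)$ acts as $m\Theta_2(Sx)$.

\subsection{From the Representations to the Algebra}

We claim that \emph{an element $z=\sum_ig_iP(x_i)$, with $g_i\in\Lor$,
which acts as zero on $\Hil_{m,s}$ for all $s$ is zero}. First, no non-zero
element of $\Rot$ vanishes on all $D^s$. By \eqref{eq:free}, no non-zero
element of $\Lor=\Boo\otimes\Rot$ annihilates the rest states for all $s$.
By Eq.~\eqref{eq:inverse}, the matrix $zB$ acts on rest states as
$m\sum_ig_i\rho(Sx_i)B$. Hence this matrix over $\Lor$ vanishes, and so
does $\sum_ig_i\rho(Sx_i)$. Choosing the $g_i$ linearly independent we get
$\rho(Sx_i)=0$. But $\rho\circ S$ maps $W,K,E,KF$ to a basis of the
$2\times2$-matrices, so $x_i=0$.

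For $X=Z$ or $X=Y$, the difference of the two sides in either condition
\eqref{eq:right} has entries of this form. Thus $Z$ and $Y$ are right
4-vectors in $\Poin$ itself.

To see that they commute with the momenta we borrow an argument from
\cite{Thesis,Spin}. If $z$ commutes with all $y\in\Mink$, then so does
$z\tl g$, because
\[
  (z\tl g)\,y=S(g_{(1)})\,(g_{(2)}\tr y)\,z\,g_{(3)}=y\,(z\tl g)\,.
\]
Now $Y(W)=P_0$ commutes with the momenta, and so does $Z(K)=K^{-1}\pi$, by
Eq.~\eqref{eq:PP} and $KP_\pm=q^{\pm2}P_\pm K$. Both $W$ and $K$ generate
the representation $\mm$, since rotations separate $K=p_0-p_3$ into its two
terms. Hence all components of $Y$ and $Z$ commute with the momenta.

These components are easy to write out. Inserting the coproducts in
Eq.~\eqref{eq:ZY} yields
\begin{equation}
\label{eq:Z}
  Z_{\tilde0}=WP_0+\lambda\,\vec J\cdot\vec P\,,\quad
  Z_{\tilde\pm}=P_\pm+\lambda J_\pm K^{-1}\pi\,,\quad
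  Z_{\tilde3}=Z_{\tilde0}-K^{-1}\pi\,.
\end{equation}
By Eq.~\eqref{eq:inverse}, $P_0\tl B=\tilde B\rho(SW_{(1)})B\,P(W_{(2)})$.
Multiplying out with Eq.~\eqref{eq:boostW} yields $Y_{\tilde0}=P_0$ and
\begin{equation}
\label{eq:Y}
\begin{aligned}
  Y_{\tilde-}&=a^2P_-+q^{-4}c^2P_++q^{-\frac32}[2]^{\half}ac\,P_3\,,\\
  Y_{\tilde+}&=q^4b^2P_-+d^2P_++q^{\frac52}[2]^{\half}bd\,P_3\,,\\
  Y_{\tilde3}&=q^{\frac52}[2]^{\half}ab\,P_-
    +q^{-\frac32}[2]^{\half}cd\,P_++(1+[2]bc)P_3\,.
\end{aligned}
\end{equation}

Put $W_{\tilde\mu}:=\lambda^{-1}(Z_{\tilde\mu}-Y_{\tilde\mu})$. Its square
$W^{\tilde\mu}W_{\tilde\mu}=\eta^{\mu\nu}W_{\tilde\nu}W_{\tilde\mu}$
commutes with $\Lor$ because $\eta$ is invariant, so it is central. On rest
states $\Theta_2=\varepsilon$ and $\Theta_1$ is the action on $D^s$. There
we have $W_{\tilde\mu}=m\lambda^{-1}(Sp_\mu-\delta_{\mu0})$, and $p^2=1$
gives $W^{\tilde\mu}W_{\tilde\mu}=2m^2\lambda^{-2}(1-\xi(s))$. Since
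$\xi(s)-1=\lambda^2[2]^{-1}[s][s+1]$, we arrive at

\begin{Proposition}
\label{th:PL}
The $q$-Pauli-Lubanski vector
$W_{\tilde\mu}=\lambda^{-1}(Z_{\tilde\mu}-Y_{\tilde\mu})$, given by
Eqs.~\eqref{eq:Z} and \eqref{eq:Y}, is the unique right 4-vector with zero
component $\lambda^{-1}(W-1)P_0+\vec J\cdot\vec P$. It commutes with all
momenta. Its square is central in $\Poin$ and has the value
$-2[2]^{-1}m^2[s][s+1]$ on $\Hil_{m,s}$.
\end{Proposition}

\section{Matrix Elements in the Angular Momentum Basis}
\label{sec:matrix}

We first couple $D^s\otimes D^n$ to spin $k$, and then $D^n\otimes D^k$ to
spin $j$. This defines the orthonormal basis
\begin{equation}
\label{eq:basis}
  \Ket{j,r,n,k}:=(1\otimes\iota^{sn}_k)\,\iota^{nk}_j\Ket{j,r}
\end{equation}
of $\Hil_{m,s}$. The operators $K$, $W$, $P_0$, and
$Z_{\tilde0}=m\Theta_1(W)$ are diagonal, with the eigenvalues $q^{2r}$,
$\xi(j)$, $m\xi(n)$, and $m\xi(k)$. For a scalar $X$ and a 3-vector $\vec
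X$ we abbreviate the reduced matrix elements from $(j,n,k)$ to $(j',n',k')$
by $\red{X}$ and $\red{\vec X}$, see Eq.~\eqref{eq:WE}. From
$J_3\Ket{j,j}=q^{-1}[2]^{-1}[2j]\Ket{j,j}$ we get $\red{\vec
J\,}=-[2]^{-1}\sqrt{[2j][2j+2]}$.

\subsection{Scalars and Vectors as $2\times2$-Matrices}

A scalar and a vector can be combined into the matrix
\[
  \Mat(X,\vec X):=\begin{pmatrix}
    X-q^{-2}\lambda X_3 & -q^{-\frac32}\lambda[2]^{\half}X_+\\
    q^{-\half}\lambda[2]^{\half}X_- & X+\lambda X_3
  \end{pmatrix}.
\]
For the $L$-matrix $T=L_-^{-1}$ of Eq.~\eqref{eq:T}, multiplying out gives
$T^\dagger T=\Mat(W,\vec J\,)$. The vectorial generators $U,\vec R,V,\vec
S$ of the $q$-Lorentz algebra are given by
\begin{equation}
\label{eq:RS}
  \Mat(U,\vec R)=BT\,,\qquad \Mat(V,\vec S)=(BT)^\dagger\,.
\end{equation}
This agrees with \cite[Sec.~2.4]{Thesis}. There, $B=L_-\otimes L_+$ with
$L_+=T^\dagger$, rotations are embedded by the coproduct, and one defines
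$V=W\otimes1$, $S_A=J_A\otimes1$, with adjoints $U$, $\vec R$. In this
realization $T^\dagger B^{-1}=(L_+\otimes L_+)(L_-\otimes
L_+)^{-1}=T^\dagger T\otimes1$.

By Eqs.~\eqref{eq:BL} and \eqref{eq:T}, the matrices $T^\dagger T$ and $BT$
commute with the rotations of $\Dh\otimes\Hil_{m,s}$. This property only
depends on how the entries transform, so it holds for $\Mat(X,\vec X)$
exactly when $X$ is a scalar and $\vec X$ a vector. Between the components
of total spin $I$ of $\Dh\otimes D^j$ and of $\Dh\otimes D^{j'}$, such a
matrix is a number $X_I$. We write
\[
  I=j+\tfrac{\gamma}{2}=j'+\tfrac{\gamma'}{2}\,,\qquad
  \gamma,\gamma'=\pm1\,,\qquad t:=I+\thalf\,.
\]
The numbers $X_I$ determine the reduced matrix elements as follows.

For $j'=j$, the block of $\vec X$ is $\red{\vec X}/\red{\vec J\,}$ times
$\vec J$. By Eq.~\eqref{eq:braid}, $T^\dagger T$ has the eigenvalues
$q^{2j}$ and $q^{-2j-2}$. Subtracting $\xi(j)$ from them leaves
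$q^{-1}\lambda[2j]/[2]$ and $-q^{-1}\lambda[2j+2]/[2]$. Hence
\begin{equation}
\label{eq:diag}
  X_{j\pm\half}=\red{X}\mp q^{-1}\lambda
  \Bigl(\frac{[2j]}{[2j+2]}\Bigr)^{\pm\half}\red{\vec X}\,.
\end{equation}
For $j=0$ only the upper sign occurs.

For $j'=j+\gamma$ we have $\gamma'=-\gamma$ and $t=\max(j,j')$. Take the
matrix element between $e_+\otimes\Ket{j,t-1}$ and
$e_+\otimes\Ket{j',t-1}$. On the one hand it is that of $\lambda X_3$,
which is given by Eqs.~\eqref{eq:WE} and \eqref{eq:CG1}. On the other hand
it equals $q^t[2t+1]^{-\half}X_I$ by Eq.~\eqref{eq:hw}. Hence
\begin{equation}
\label{eq:off}
  \red{\vec X}=\gamma\,q\lambda^{-1}
  \sqrt{\frac{[2t]}{[2][2j'+1]}}\;X_I\,.
\end{equation}

\subsection{The Momenta}

The momenta do not change $n$ and $k$. For $j'=j$, the first of
Eqs.~\eqref{eq:Z} and $\vec J\cdot\vec J=\lambda^{-2}(W^2-1)=\red{\vec
J\,}^2$ give
\begin{equation}
\label{eq:Pdiag}
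  m\xi(k)=m\xi(j)\xi(n)+\lambda\red{\vec J\,}\red{\vec P}\,.
\end{equation}
For $j'\neq j$ we use that $\Mat(P_0,-\lambda^{-1}\vec P)$ acts as
$mT^\dagger T$ on $\Dh\otimes D^n$. Up to a multiple of the identity, this
is $mq^{-1}\lambda[2n+1]$ times the projector on spin $n+\half$. By
Eqs.~\eqref{eq:mirror} and \eqref{eq:spinhalf},
\begin{equation}
\label{eq:Poff}
\begin{split}
  X_I&=mq^{-1}\lambda[2n+1]\,\Phi^{kn\half}_I(j,n+\thalf)\,
    \Phi^{kn\half}_I(j',n+\thalf)\\
  &=mq^{-1}\lambda[2t]^{-1}\sqrt{[n+k+1+t][n+k+1-t][t+n-k][t-n+k]}\,.
\end{split}
\end{equation}

\subsection{The Lorentz Generators}

We follow a vector of total spin $I$ in $\Dh\otimes D^j$ through the
operator $BT$. First, $T$ moves the spinor to the right of $D^j$, at the
cost of the factor \eqref{eq:braid}. Then we recouple three times: the
spinor is joined to $D^k$, giving spin $k'$; within $D^k\subset D^s\otimes
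D^n$ it is joined to $D^n$, giving spin $n'$; and after $\Cop$ has emitted
it on the left, $D^{n'}$ is joined to $D^{k'}$, giving spin $j'$. Therefore
\begin{equation}
\label{eq:three}
  X_I=-\gamma q^{\gamma t-1}\;\Phi^{nk\half}_I(j,k')\;
  \Phi^{sn\half}_{k'}(k,n')\;\Phi^{\half n'k'}_I(n,j')\,.
\end{equation}
In particular, the only transitions are $n'=n+\frac\alpha2$ and
$k'=k+\frac\beta2$ with $\alpha,\beta=\pm1$. As in \cite{Thesis} we set
\begin{equation}
\label{eq:uv}
  u:=\alpha(n+\thalf)+\beta(k+\thalf)\,,\qquad
  v:=\alpha(n+\thalf)-\beta(k+\thalf)\,,
\end{equation}
and we abbreviate
\begin{equation}
\label{eq:Gamma}
  \Gamma:=\sqrt{\frac{\bigl|[s+u+1][s-u]\bigr|}
    {[2n+1][2n'+1][2k+1][2k'+1]}}\,,\qquad
  G:=\Gamma\sqrt{\bigl|[j+u+1][j-u]\bigr|}\,.
\end{equation}
We apply Eq.~\eqref{eq:mirror} to the last coefficient and insert
Eq.~\eqref{eq:spinhalf} three times. The values of $w$ are
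$\beta(k+\half)+\gamma t$, $u+\half$, and $-\alpha(n'+\half)+\gamma't$,
which gives
\begin{equation}
\label{eq:XI}
  X_I=\kappa\,q^{\gamma t-1}\frac{\Gamma}{[2t]}
  \sqrt{\bigl|[t+\gamma u][t-\gamma v][t-\gamma'v][t-\gamma'(u+1)]\bigr|}
\end{equation}
with the sign $\kappa=-\gamma\,\mathrm{sg}(\gamma,\beta)\,
\mathrm{sg}(\beta,\alpha)\,\mathrm{sg}(\gamma',-\alpha)$.

\paragraph{The Case $j'=j$}
Here $\gamma'=\gamma$. If $\alpha=\beta$, then $\kappa=1$ and
$|v|=|n-k|\le j$. If $\alpha=-\beta$, then $\kappa=-\gamma\alpha$ and
$\alpha v=n+k+1\ge t$. In both cases $\kappa\,|[t-\gamma v]|=[t-\gamma v]$,
so
\[
  X_{j+\half}=q^j\,\frac{[j+1-v]}{[2j+2]}\,G\,,\qquad
  X_{j-\half}=q^{-j-1}\,\frac{[j+v]}{[2j]}\,G\,.
\]
We solve Eq.~\eqref{eq:diag} with the help of the identities
\[
  q^j[j+1-v]+q^{-j-1}[j+v]=q^{-v}[2j+1]\,,\qquad
  q^j[j-v]+q^{-j}[j+v]=q^{-v}[2j]\,.
\]
The first one yields
$\red{U}=([2j+2]X_{j+\half}+[2j]X_{j-\half})/([2][2j+1])=q^{-v}G/[2]$. For
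$j=0$ we have $v=0$, and the same value results from $X_{\half}$ alone. The
second one then yields $\red{\vec R}$ as stated in Eq.~\eqref{eq:Rdiag}
below.

\paragraph{The Case $j'=j+\gamma$}
Here $\gamma'=-\gamma$. Inspection of the signs shows that
$\kappa=\gamma\theta$, where
\begin{equation}
\label{eq:theta}
  \theta:=-1\ \text{ if }\alpha=\beta=\gamma\,,\qquad
  \theta:=+1\ \text{ otherwise.}
\end{equation}
Inserting Eq.~\eqref{eq:XI} in Eq.~\eqref{eq:off} gives $\red{\vec R}$.

\paragraph{The Adjoint Generators}
By Eq.~\eqref{eq:RS}, the number $X_I$ for $(V,\vec S)$ equals that of
$(U,\vec R)$ for the reverse transition. Reversal replaces
$(\alpha,\beta,u,v)$ by $(-\alpha,-\beta,-u-1,-v)$ and exchanges $\gamma$
with $\gamma'$. It does not affect $\Gamma$ or $\theta$. For $j'=j$ it
preserves $G$ and only changes the sign of $v$. For $j'\neq j$ it preserves
the root in Eq.~\eqref{eq:XI} and replaces $\gamma q^{\gamma t}$ by
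$-\gamma q^{-\gamma t}$.

\paragraph{Summary}
Together with Propositions~\ref{th:exist}, \ref{th:unique}, and
\ref{th:PL}, this proves the following

\begin{Theorem}
\label{th:main}
Let $m\neq0$ be real and $s\in\half\mathbb{N}_0$.
\begin{itemize}
\item[(i)] $\Hil_{m,s}$ is an irreducible $*$-representation of the
  $q$-Poincar\'e algebra with
  \[
    P^2=m^2\,,\qquad W^{\tilde\mu}W_{\tilde\mu}=-2[2]^{-1}m^2[s][s+1]\,.
  \]
  Every irreducible representation with a rest state, or with any momentum
  multiplet, of mass $m$ is isomorphic to exactly one of the $\Hil_{m,s}$.
\item[(ii)] $\Hil_{m,s}$ has the orthonormal basis $\Ket{j,r,n,k}$, where
  $n,k,j\in\half\mathbb{N}_0$,
  \[
    |n-k|\le s\le n+k\,,\qquad |n-k|\le j\le n+k\,,\qquad |r|\le j\,,
  \]
  and $n+k-s$, $j-s$, $j-r$ are integers. The operators $K$, $W$, $P_0$,
  $Z_{\tilde0}$ have the eigenvalues $q^{2r}$, $\xi(j)$, $m\xi(n)$,
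  $m\xi(k)$.
\item[(iii)] $\vec J$ and $\vec P$ preserve $n$ and $k$, while $U,\vec
  R,V,\vec S$ change each of them by $\pm\half$. With $u$, $v$, $\Gamma$,
  $G$, $\theta$ as in Eqs.~\eqref{eq:uv}, \eqref{eq:Gamma}, and
  \eqref{eq:theta}, the reduced matrix elements for $j'=j$ are
  \begin{gather}
    \red{\vec J\,}=-\frac{\sqrt{[2j][2j+2]}}{[2]}\,,\qquad
    \red{\vec P}=\frac{m[2]\bigl(\xi(j)\xi(n)-\xi(k)\bigr)}
      {\lambda\sqrt{[2j][2j+2]}}\,,\\
    \red{U}=\frac{q^{-v}G}{[2]}\,,\qquad
    \red{\vec R}=\frac{q^{-j-1}[j+v]-q^{j+1}[j-v]}
      {\lambda[2]\sqrt{[2j][2j+2]}}\,G\,,\label{eq:Rdiag}\\
    \red{V}=\frac{q^{v}G}{[2]}\,,\qquad
    \red{\vec S}=\frac{q^{-j-1}[j-v]-q^{j+1}[j+v]}
      {\lambda[2]\sqrt{[2j][2j+2]}}\,G\,,
  \end{gather}
  where $j>0$ in the formulas for vectors. For $j'=j+\gamma$,
  $\gamma=\pm1$, and $t=\max(j,j')$ they are
  \begin{gather}
    \red{\vec P}=-\gamma m\lambda
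      \sqrt{\frac{[n+k+1+t][n+k+1-t][t+n-k][t-n+k]}{[2][2t][2j'+1]}}\,,\\
    \red{\vec R}=q^{\gamma t}H\,,\qquad
    \red{\vec S}=-q^{-\gamma t}H\,,\\
    H:=\frac{\theta\,\Gamma}{\lambda}
      \sqrt{\frac{\bigl|[t+\gamma u][t+\gamma(u+1)][t+v][t-v]\bigr|}
      {[2][2t][2j'+1]}}\,.
  \end{gather}
  All other reduced matrix elements vanish.
\end{itemize}
\end{Theorem}

\subsection{Comparison with the Earlier Formulas}
\label{sec:compare}

The quantum numbers, the eigenvalues, and the $q$-Pauli-Lubanski vector are
those of \cite{Thesis}. The matrix elements of $\vec J$ and $\vec P$ agree
with the summary at the end of \cite[Sec.~4.1]{Thesis} after multiplying
the basis by $(-1)^{j-s}$. For the diagonal element of $\vec P$ this uses
\[
  \lambda^{-2}[2]^2\bigl(\xi(j)\xi(n)-\xi(k)\bigr)
  =[n+k+j+2][j+n-k]-[n+k-j][j-n+k]\,.
\]
The formulas given there for $U,\vec R,V,\vec S$ contain roots of negative
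numbers, so we compare absolute values. They agree with ours once the
exponent
\[
  e=2(n-n')s+(n'-k'-n+k)\,,
\]
which appears as $q^{e}$ in $U,\vec R$ and as $q^{-e}$ in $V,\vec S$, is
replaced by $-v$.

This replacement cannot be avoided. The relations $V=U^*$ and $UV=VU$ of
the $q$-Lorentz algebra imply $\|U\psi\|=\|V\psi\|$. Let $\psi$ be a
normalized rest state for $s=\half$, so that $n=0$ and $j=k=\half$. It has
transitions to $(n',k')=(\half,0)$ and $(\half,1)$. With the exponent $e$
we would get
\[
  [2]^4\|U\psi\|^2=q+q^{-1}[3]\;\neq\;q^{-1}+q[3]=[2]^4\|V\psi\|^2\,.
\]
With the exponent $-v$ the two sides are $q^{-3}+q[3]$ and
$q^3+q^{-1}[3]$, and both equal $[4]$.

\appendix
\section{Useful Formulas}
\label{sec:app}

The facts about $\Rot$ used in the text are standard
\cite{KR,BL,KS}.

\subsection{Representations}

On the orthonormal basis of $D^j$ we have $K\Ket{j,r}=q^{2r}\Ket{j,r}$ and
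\begin{equation}
\label{eq:Dj}
\begin{aligned}
  E\Ket{j,r}&=q^{r+1}\sqrt{[j+r+1][j-r]}\,\Ket{j,r+1}\,,\\
  F\Ket{j,r}&=q^{-r}\sqrt{[j+r][j-r+1]}\,\Ket{j,r-1}\,.
\end{aligned}
\end{equation}
An element of $\Rot$ which vanishes on all $D^j$ is zero. This is the
non-degeneracy of the pairing with $SU_q(2)$. Evaluating
Eq.~\eqref{eq:action} with Eqs.~\eqref{eq:DeltaW} and \eqref{eq:Dj} gives
\begin{equation}
\label{eq:table}
\begin{gathered}
  B\tr p_0=\xi(\thalf)\,p_0+\lambda\begin{pmatrix}
    q^{-1}[2]^{-1}p_3&q^{-\half}[2]^{-\half}p_+\\
    -q^{\half}[2]^{-\half}p_-&-q[2]^{-1}p_3\end{pmatrix},\quad
  B\tr K=\begin{pmatrix}q^{-1}K&0\\0&qK\end{pmatrix},\\
  B\tr p_-=\begin{pmatrix}p_-&-q^{-\half}\lambda[2]^{-\half}K\\0&p_-
    \end{pmatrix},\quad
  B\tr p_+=\begin{pmatrix}p_+&0\\q^{\half}\lambda[2]^{-\half}K&p_+
    \end{pmatrix}.
\end{gathered}
\end{equation}

\subsection{Clebsch-Gordan and Racah Coefficients}

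The isometries $\iota^{j_1j_2}_j$ have real matrix elements
$\mathrm{C}_q(j_1,j_2,j\,|\,r_1,r_2,r)$, normalized by
$\mathrm{C}_q(j_1,j_2,j\,|\,j_1,j-j_1,j)>0$. The highest weight vectors of
spin $j+\half$ in $\Dh\otimes D^j$ and $D^j\otimes\Dh$ are the products of
$e_+$ and $\Ket{j,j}$. Those of spin $j-\half$ are
\begin{equation}
\label{eq:hw}
\begin{gathered}
  {[2j+1]}^{-\half}\bigl(q^j\,e_+\otimes\Ket{j,j-1}
    -q^{-\half}[2j]^{\half}\,e_-\otimes\Ket{j,j}\bigr)\,,\\
  {[2j+1]}^{-\half}\bigl(q^{\half}[2j]^{\half}\,\Ket{j,j}\otimes e_-
    -q^{-j}\,\Ket{j,j-1}\otimes e_+\bigr)\,.
\end{gathered}
\end{equation}
By the $q$-Wigner-Eckart theorem, a scalar $X$ and a vector $\vec X$ have
the matrix elements
\begin{equation}
\label{eq:WE}
  \langle j',r'\rvert X\Ket{j,r}=\delta_{jj'}\delta_{rr'}\red{X}\,,\qquad
  \langle j',r'\rvert X_A\Ket{j,r}
  =\mathrm{C}_q(1,j,j'\,|\,A,r,r')\,\red{\vec X}\,,
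\end{equation}
where $A=-,3,+$ stands for the weight $-1,0,1$. We need the values
$\mathrm{C}_q(1,j,j\,|\,0,j,j)=-q^{-1}\sqrt{[2j]/[2j+2]}$ and, for
$j'=j+\gamma$ and $t=\max(j,j')$,
\begin{equation}
\label{eq:CG1}
  \mathrm{C}_q(1,j,j'\,|\,0,t-1,t-1)
  =\gamma q^{t-1}\sqrt{\frac{[2][2t-1]}{[2t][2j+1]}}\,.
\end{equation}

The Racah coefficients are the entries of the real orthogonal matrices
defined by
\begin{equation}
\label{eq:Racah}
  \bigl(\iota^{j_1j_2}_{j_{12}}\otimes1\bigr)\iota^{j_{12}j_3}_I
  =\sum_{j_{23}}\Phi^{j_1j_2j_3}_I(j_{12},j_{23})\,
  \bigl(1\otimes\iota^{j_2j_3}_{j_{23}}\bigr)\iota^{j_1j_{23}}_I\,.
\end{equation}
They equal $(-1)^{j_1+j_2+j_3+I}\sqrt{[2j_{12}+1][2j_{23}+1]}$ times the
$q$-$6j$-symbol with rows $(j_1,j_2,j_{12})$ and $(j_3,I,j_{23})$. The
symmetry of this symbol implies
\begin{equation}
\label{eq:mirror}
  \Phi^{j_1j_2j_3}_I(j_{12},j_{23})=\Phi^{j_3j_2j_1}_I(j_{23},j_{12})\,.
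\end{equation}
For $j_3=\half$ the $q$-analogue of Racah's sum has a single term. For
$\beta,\gamma=\pm1$ and admissible spins it reads
\begin{equation}
\label{eq:spinhalf}
  \Phi^{j_1j_2\half}_I\bigl(I-\tfrac\gamma2,\,j_2+\tfrac\beta2\bigr)
  =\mathrm{sg}(\gamma,\beta)
  \sqrt{\frac{\bigl|[w+j_1+\half][w-j_1-\half]\bigr|}{[2j_2+1][2I+1]}}\,,
\end{equation}
where $w=\beta(j_2+\half)+\gamma(I+\half)$, and where
$\mathrm{sg}(\gamma,\beta)$ is $-1$ for $(\gamma,\beta)=(+1,-1)$ and $+1$
otherwise.

\subsection{The $L$-Matrix}

The matrix $T=L_-^{-1}$ and its intertwining property are
\begin{equation}
\label{eq:T}
  T=\begin{pmatrix}K^{-\half}&0\\q^{\half}\lambda K^{\half}F&K^{\half}
    \end{pmatrix},\qquad
  T\,\rho(l_{(1)})\,l_{(2)}=l_{(1)}\,\rho(l_{(2)})\,T\,.
\end{equation}
Followed by the exchange of the factors, $T$ is thus an intertwiner from
$\Dh\otimes D^j$ to $D^j\otimes\Dh$. Applying it to the highest weight
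vectors and comparing the coefficients of $\Ket{j,j}$, we see that on the
component of spin $I=j+\frac\gamma2$ it is the number
\begin{equation}
\label{eq:braid}
  \gamma q^{\gamma(I+\half)-1}=
  \begin{cases}q^j\,,&\gamma=+1\,,\\-q^{-j-1}\,,&\gamma=-1\,.\end{cases}
\end{equation}

\end{document}
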